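\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Complete family of steady pulses and arbitrary shape changes in an erbium-doped fiber system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steady pulses on a plane-wave background and their collisions are analyzed exactly for the coupled nonlinear Schr\"odinger and Maxwell-Bloch equations with an arbitrary inhomogeneous line shape. We prove that every steady pulse is a first-order Darboux soliton, so that its velocity fixes its energy and one angle fixes its shape. In a collision of any number of waves each soliton keeps its energy, and we determine which shape changes can occur. For the sharp-line model the answer is all of them: for every $N\ge2$, any incoming and any outgoing shape angles are joined by infinitely many collisions of $N$ multi-peak solitons. For every line shape the same holds at any admissible amplitude when $N$ is large. In particular, completely shape-unchanging collisions of multi-peak solitons exist, although no two-wave collision with algebraic eigenvalues is of this kind. Antidark solitons, previously reported to keep their shape in this system, are shown to change it, and we give a collision that turns one into a W-shaped soliton with four times the peak intensity.
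\end{abstract}

\maketitle

\section{Introduction}
A soliton on a plane wave interferes with its background, and its profile can therefore record the collisions it has undergone. A resonant erbium-doped fiber, described by the coupled nonlinear Schr\"odinger and Maxwell-Bloch (NLS-MB) equations \cite{m1,m2}, supports multi-peak, antidark and W-shaped solitons of this kind \cite{ren}. Duan, Yang, Liu and Yang \cite{duan} examined their second-order solutions for a sharp resonance line. In three examples they found that a multi-peak soliton changes shape in a collision, and they checked by numerical integration that its energy is unchanged. They concluded that the effect is specific to multi-peak solitons and absent for antidark ones. Similar conclusions were drawn for the Hirota equation \cite{liu}, and the solitons have been extended to fibers with higher-order effects \cite{wang,ren2}.

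Several ingredients of an explanation have appeared since. Qin \emph{et al.} \cite{qin} traced profile changes, including those of antidark solitons, to a collisional phase shift, in a two-component condensate where solitons and background superpose linearly. Gelash \cite{gelash} obtained the position and phase shifts of NLS breathers, and Li and Biondini \cite{li} analyzed the long-time asymptotics of their interactions. Solitons on a background were constructed for the Maxwell-Bloch equations alone in Ref.~\cite{bgkl}. Recently, Deng \emph{et al.} \cite{deng} determined which patterns of collision points can be realized by NLS solitons on zero background. To our knowledge, two basic questions remain unanswered: whether the known solitons exhaust the steady pulses of the NLS-MB system, and which shape changes collisions are able to produce.

In this paper we answer both, allowing for the inhomogeneous broadening present in a doped glass. The main results are a completeness theorem for steady pulses (Result 1) and a proof that every set of shape changes is realized (Result 3). Results 4 and 5 account for the examples of Ref.~\cite{duan} and correct its conclusion on antidark solitons. The collision law we need (Result 2) carries the known NLS shifts \cite{gelash,li} over to the present system, and we do not claim the shift factor itself as new.

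Section II classifies the steady waves. Section III gives the collision law and the energies, then treats prescribed shape changes and antidark solitons. Section IV concludes. The longer proofs are in the Appendix.

\section{Steady waves in NLS-MB system and existence conditions}
The field envelope $E(z,t)$, polarization $P(z,t,\omega)$ and inversion $\eta(z,t,\omega)$ obey
\begin{equation}\label{mb}
\begin{split}
&E_z=i\left(\tfrac12E_{tt}+|E|^2E\right)+2\langle P\rangle,\\
&P_t=2i\omega P+2E\eta,\qquad \eta_t=-(EP^*+PE^*).
\end{split}
\end{equation}
Here $\langle\cdot\rangle$ is the average over the detuning $\omega$ with respect to an arbitrary probability measure, the line shape. A point mass gives the sharp-line model of Ref.~\cite{duan}. The background is
\begin{equation}\label{pw}
E_0=ae^{i\nu z},\quad P_0=ikE_0,\quad \eta_0=k\omega,
\end{equation}
with $a>0$ and $\nu=a^2+2\langle k\rangle$. We assume that the length $|k(\omega)|\sqrt{\omega^2+a^2}$ of the Bloch vector is bounded. Unless stated otherwise, $k\ge0$ and $\langle k\rangle>0$. A background frequency $q$ is removed by a Galilean transformation, under which the parameters of Ref.~\cite{duan} become $\lambda_j=a_j+q/2+i|b_j|$ and $\omega-q/2$.

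As in Ref.~\cite{zg}, we uniformize the eigenvalue,
\begin{equation}
\lambda=u+ib=ia\cosh\chi,\qquad \kappa=a\sinh\chi,
\end{equation}
where $\chi=\alpha+i\beta$, $\alpha\ge0$ and $|\beta|<\pi/2$. The medium enters only through
\begin{equation}
h(\lambda)=\lambda+\left\langle\frac{k}{\lambda+\omega}\right\rangle .
\end{equation}
For $\lambda\ne ia$ the first-order Darboux solution (Appendix A) is $E=e^{i\nu z}F(X)$, where
\begin{gather}
F=a+2b\,\frac{\cosh(\alpha+iy)-\cosh(x+i\beta)}{D},\label{F}\\
D=\cosh\alpha\cosh x-\cos\beta\cos y,\nonumber\\
X=x+iy=2\kappa\,[t+h(\lambda)z]+X^0,\nonumber
\end{gather}
and $X^0$ is a complex constant. Its intensity is
\begin{equation}\label{int}
|F|^2=a^2+\partial_t^2\ln D .
\end{equation}
For $\alpha>0$ the wave is localized near the line $t+cz=0$, with $c=\re(\kappa h)/\re\kappa$. It is steady when $h$ is real, that is, on the curve
\begin{equation}
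\Gamma:\quad\left\langle\frac{k}{(u+\omega)^2+b^2}\right\rangle=1,\qquad b>0.
\end{equation}
For a sharp line $\Gamma$ is the semicircle of Ref.~\cite{duan}. The resulting wave types are listed in Table~\ref{types}.

\begin{table}[b]
\begin{tabular}{|c|c|}
\hline
Wave type & Existence condition\\
\hline
Breather or rogue wave & $\lambda\notin\Gamma$\\
\hline
Multi-peak soliton & $\lambda\in\Gamma$, $u\ne0$\\
\hline
Antidark or W-shaped soliton & $\lambda\in\Gamma$, $u=0$, $b>a$\\
\hline
Rational soliton & $\lambda\in\Gamma$, $u=0$, $b=a$\\
\hline
Periodic wave & $\lambda\in\Gamma$, $u=0$, $b<a$\\
\hline
\end{tabular}
\caption{First-order waves for an arbitrary line shape.}\label{types}
\end{table}

The same curve arises in free probability, and we use the following result of Biane \cite{biane}. Let $b(u)$ be the infimum of the $b>0$ for which $\langle k/[(u+\omega)^2+b^2]\rangle\le1$. Then $b(u)$ is continuous, and it is real analytic where it is positive. The positive part of its graph is $\Gamma$, and $u\mapsto h(u+ib(u))$ is an increasing homeomorphism of the real line. Hence each real $c$ determines exactly one point $\lambda(c)$ of the graph with $h(\lambda(c))=c$.

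We call a nonconstant solution of Eq.~(\ref{mb}) a \emph{steady pulse} if $Ee^{-i\nu z}$, $Pe^{-i\nu z}$ and $\eta$ depend on $z$ and $t$ only through $\xi=t+cz$, and if it tends to the background as $\xi\to-\infty$. The limit is taken up to a constant phase, pointwise in $\omega$, and with $E_t\to0$. No rate of decay is assumed, and nothing is assumed as $\xi\to+\infty$.

\medskip\noindent\textbf{Result 1.} \emph{A steady pulse with a given $c$ exists if and only if $\lambda(c)$ lies on $\Gamma$ and not on the segment $u=0$, $b<a$. Up to a constant phase, every such pulse is the first-order Darboux solution with eigenvalue $\lambda(c)$. If instead $k\le0$, there are no steady pulses.}
\medskip

The proof is in Appendix B. It excludes steady bound states of solitons, as well as any steady pulse that the Darboux method might have missed.

On a soliton with $\alpha>0$ the two phases are locked,
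\begin{equation}
y=rx+\varphi,\qquad r=\frac{\im\kappa}{\re\kappa}=\coth\alpha\tan\beta .
\end{equation}
Apart from a translation, the only free parameter is the \emph{shape angle} $\varphi$, defined modulo $2\pi$. It can be read off the intensity. Indeed, suppose that the profiles for $\varphi$ and $\varphi'$ agree after a translation $x_0$. Equation (\ref{int}) gives $D_{\varphi'}(x-x_0)=e^{Ax+B}D_\varphi(x)$, and the limits $x\to\pm\infty$ force $A=B=x_0=0$. Thus $\varphi'=\varphi$ for a multi-peak soliton ($r\ne0$), and $\varphi'=\pm\varphi$ when $r=0$.

\section{Characteristics of collisions}

\subsection{Collision law and pulse energy}
Consider the $N$th-order Darboux solution with distinct eigenvalues $\lambda_l\neq ia$. Each wave is either localized ($\alpha_l>0$) or an Akhmediev breather ($\alpha_l=0$, $\lambda_l\notin\Gamma$), and the localized waves have distinct $c_l$. For a localized wave $j$ put
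\begin{gather}
S_{jl}=\frac{\sinh\frac{\chi_l-\chi_j}{2}\,\cosh\frac{\chi_j+\chi_l^*}{2}}
{\sinh\frac{\chi_l+\chi_j}{2}\,\cosh\frac{\chi_j-\chi_l^*}{2}},\label{S}\\
s_{jl}=\sgn\re\{\kappa_l[h(\lambda_l)-c_j]\}.\nonumber
\end{gather}
If wave $l$ is localized, $s_{jl}=\sgn(c_l-c_j)$. Let $J_j$ be the window $|t+c_jz|\le\delta|z|$, where $\delta>0$ is small enough for the windows to be disjoint.

\medskip\noindent\textbf{Result 2.} \emph{There are $\varepsilon>0$ and real constants $\vartheta_j^\pm$ such that, as $z\to\pm\infty$, uniformly in $J_j$,}
\begin{equation}\label{asym}
E=e^{i\nu z+i\vartheta_j^\pm}F_j\Big(X_j\pm\sum_{l\ne j}s_{jl}\ln S_{jl}\Big)+O(e^{-\varepsilon|z|}).
\end{equation}
\emph{Moreover, $\int_{J_j}(|E|^2-a^2)\,dt=I_j+O(e^{-\varepsilon|z|})$, with}
\begin{equation}\label{energy}
I_j=4\re\kappa_j=4\re\sqrt{-\lambda_j^2-a^2}.
\end{equation}

The proof is in Appendix A. Each soliton thus keeps its energy in every such collision, and by Result 1 this energy is a function of its velocity alone. Table~\ref{en} compares Eq.~(\ref{energy}) with the values reported in Ref.~\cite{duan}.

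\begin{table}[b]
\begin{tabular}{|c|c|c|}
\hline
$\lambda$ & Eq.~(\ref{energy}) & Ref.~\cite{duan}\\
\hline
$5/2+3i/2$ & 5.66666 & 5.66661--5.66666\\
\hline
$3+i$ & 3.81225 & 3.81225--3.8123\\
\hline
$4/3+11i/10$ & 3.75045 & 3.75045\\
\hline
$3i/2$ & 4.47214 & 4.47210--4.47212\\
\hline
$2/3+i\sqrt{17}/6$ & 1.70578 & 1.70580--1.70582\\
\hline
\end{tabular}
\caption{The closed-form energy for $a=1$, and the numerical integrals in Tables II--IV of Ref.~\cite{duan}.}\label{en}
\end{table}

By Eq.~(\ref{asym}), a soliton has incoming and outgoing shape angles $\varphi_j^\mp=\varphi_j^0\mp\Delta_j/2$. Here $\varphi_j^0$ is the angle belonging to $X_j^0$, and
\begin{equation}\label{Delta}
\Delta_j=2\sum_{l\ne j}s_{jl}\left(\arg S_{jl}-r_j\ln|S_{jl}|\right).
\end{equation}
The incoming angles can be chosen freely through the $X_j^0$, whereas the $\Delta_j$ depend only on the eigenvalues. A multi-peak soliton keeps its intensity profile if and only if $\Delta_j=0$ modulo $2\pi$.

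\subsection{Shape-unchanging and prescribed collisions}
We now ask which vectors $(\Delta_1,\dots,\Delta_N)$ occur when the fiber and the background are fixed. The eigenvalues are then confined to $\Gamma$, so there are only $N$ real parameters with which to meet $N$ conditions.

\medskip\noindent\textbf{Result 3.} \emph{All angles being taken modulo $2\pi$, the following hold.}

(a) \emph{For any line shape, any multi-peak soliton and any angle $\theta$, there are infinitely many multi-peak partners for which the two-soliton collision has $\Delta_1=\theta$.}

(b) \emph{For any line shape, let $\gamma\subset\Gamma$ be an open arc of multi-peak solitons, however short. There is an $N_0$ such that, for all $N\ge N_0$, every vector $(\Delta_1,\dots,\Delta_N)$ is realized by infinitely many sets of $N$ eigenvalues on $\gamma$.}

(c) \emph{For a sharp line and every $N\ge2$, every vector $(\Delta_1,\dots,\Delta_N)$ is realized by infinitely many sets of $N$ multi-peak solitons.}
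\medskip

The proof is in Appendix C. The collisions constructed for (c) have small $b_j$, while those in (b) have any admissible amplitude at the cost of a larger $N$.

Parts (b) and (c) are the strongest possible statements on the range of the shape changes: no relation among the $\Delta_j$ restricts them. Choosing all $\Delta_j=0$ gives collisions from which \emph{every} multi-peak soliton emerges with exactly its incoming profile. Part (a) also gives the limit of collisional amplification. One has $|F|\le a+2b$, with equality at some point only for $\varphi=0$ (Appendix A). Any multi-peak soliton can therefore be brought to the peak amplitude $a+2b$ by one collision, and no collision leaves it higher.

The next result explains why the shape-unchanging collisions are not met in examples.

\medskip\noindent\textbf{Result 4.} \emph{In a two-wave collision with algebraic $\lambda_1/a$ and $\lambda_2/a$, a multi-peak soliton always changes its intensity profile.}
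\medskip

To prove this, let wave 1 be the soliton and write $S=S_{12}$. By Eq.~(\ref{S2}) below, $S=1$ would require $\kappa_1\cos\beta_2=0$, and $S=-1$ would require $a\sinh\alpha_2+\lambda_1\sin\beta_2=0$. Both are impossible, since $\lambda_1$ is not real and $\chi_1,\chi_2\ne0$. If $\Delta_1=0$ modulo $2\pi$, Eq.~(\ref{Delta}) shows that some logarithm $\Lambda$ of $S^2$ is a real multiple of $\kappa_1$, and $\Lambda\ne0$ because $S^2\neq1$. Then $e^\Lambda=S^2$ and $e^{\Lambda\kappa_1^*/\kappa_1}=S^{*2}$ are both algebraic, while $\kappa_1^*/\kappa_1$ is algebraic and not real. This contradicts the Gelfond-Schneider theorem \cite{baker}, by which $e^{\Lambda w}$ is transcendental whenever $\Lambda\ne0$, $e^\Lambda$ is algebraic, and $w$ is algebraic and not rational.

All the examples in Ref.~\cite{duan} have algebraic eigenvalues. Their multi-peak solitons therefore had to change shape, as they must for any parameters written with fractions and radicals.

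\subsection{Shape-changing collisions of antidark solitons}
For $\lambda_1=ib_1\in\Gamma$ with $b_1>a$ we have $r_1=0$, and Eq.~(\ref{int}) becomes
\begin{equation}\label{ad}
|F|^2=a^2+4(b_1^2-a^2)\frac{1-\mu\cosh x}{(\cosh x-\mu)^2},
\end{equation}
where $\mu=(a/b_1)\cos\varphi$. The soliton is antidark for $\cos\varphi\le0$ and W-shaped for $\cos\varphi>0$. Its peak intensity is $a^2+4(b_1^2-a^2)/(1-\mu)$, which rises from $(2b_1-a)^2$ at $\varphi=\pi$ to $(2b_1+a)^2$ at $\varphi=0$.

Put $\tau_j=\tanh\chi_j$, so that $\tau_j^2=1+a^2/\lambda_j^2$. Since $\chi_1$ is real, $S_{12}$ has the same argument as
\[
\frac{\sinh(\chi_2-\chi_1)}{\sinh(\chi_2+\chi_1)}=\frac{\tau_2-\tau_1}{\tau_2+\tau_1}.
\]
In a two-wave collision, therefore,
\begin{equation}\label{dad}
\Delta_1=2s_{12}\arg\left(|\tau_2|^2-\tau_1^2+2i\tau_1\im\tau_2\right).
\end{equation}
As $\im\tau_2$ vanishes only for $\beta_2=0$, we obtain the following.

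\medskip\noindent\textbf{Result 5.} \emph{Let the partner be a multi-peak soliton, an Akhmediev breather, or a breather with $u_2\ne0$. Then $\Delta_1\ne0$ modulo $2\pi$, and the profile (\ref{ad}) changes unless $\varphi_1^0$ is $0$ or $\pi$. An antidark soliton entering with $\varphi=\pi$ always leaves with a higher peak. It leaves as the W-shaped soliton with $\varphi=0$ if and only if $|\tau_2|=\tau_1$.}
\medskip

The eigenfunctions of Ref.~\cite{duan} contain no free constants and correspond to $X^0=i\pi-\chi$, hence to $\varphi_1^0=\pi$. The incoming and outgoing angles $\pi\mp\Delta_1/2$ then have the same cosine. The unchanged antidark solitons in Figs.~2 and 5 of that work result from this special choice.

Full conversion is possible for every sharp line with $\omega\ne0$ and $k=b_1^2+\omega^2$. On $\Gamma$ we have $|\lambda_2|^2=b_1^2-2\omega u_2$, and the condition $|\tau_2|=\tau_1$ reads
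\[
(|\lambda_2|^2-a^2)^2+4a^2u_2^2=(1-a^2/b_1^2)^2|\lambda_2|^4 .
\]
Its only nonzero root is
\begin{equation}
u_2=\frac{\omega b_1^2(b_1^2-a^2)}{b_1^4+\omega^2(2b_1^2-a^2)} .
\end{equation}
The bound $|u_2|<|\omega|b_1^2/(b_1^2+2\omega^2)$ gives $u_2^2+2\omega u_2<b_1^2$, so this root is a point of $\Gamma$. For the fiber of Fig.~5 in Ref.~\cite{duan}, with $a=\omega=1$ and $b_1=3/2$, we find $u_2=45/137$. This multi-peak soliton raises the peak intensity of the antidark soliton from $4$ to $16$, while the energy stays equal to $2\sqrt5$.

\section{Conclusion}
We have classified the steady pulses of the NLS-MB system on a plane wave for an arbitrary line shape, and determined the range of their shape changes. The velocity of a pulse fixes its energy, and a collision only translates the pulse, rotates its shape angle and alters its overall phase. Every set of rotations occurs for multi-peak solitons, for all $N\ge2$ on a sharp line and for all large $N$ on any line. Shape change is thus neither unavoidable for multi-peak solitons nor peculiar to them.

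The collision results concern exact Darboux solutions, and we have not addressed stability under perturbations of the background. Backgrounds on which $k(\omega)$ changes sign, and part (c) of Result 3 for broadened lines, remain open.

\appendix
\section{Darboux solutions and proof of Result 2}
Remove the factor $e^{i\nu z}$ from $E$ and $P$. Equation (\ref{mb}) is then the compatibility condition of $\psi_t=U\psi$ and $\psi_z=V\psi$, where
\begin{gather*}
U=-i\lambda\sigma_3+Q,\\
V=\lambda U+\frac i2\sigma_3(Q_t+|E|^2-\nu)+i\left\langle\frac{\rho}{\lambda+\omega}\right\rangle,\\
Q=\begin{pmatrix}0&E\\-E^*&0\end{pmatrix},\qquad
\rho=\begin{pmatrix}\eta&-P\\-P^*&-\eta\end{pmatrix}.
\end{gather*}
The Bloch equations read $\rho_t=[U(-\omega),\rho]$. Let $\Pi$ be the orthogonal projector onto a solution $\psi$ at $\lambda_1$. The standard Darboux matrix \cite{ms}
\begin{equation}\label{T}
T(\lambda)=1-\frac{2ib_1}{\lambda-\lambda_1^*}\,\Pi
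\end{equation}
gives the new solution $\tilde E=E+4b_1\Pi_{12}$, $\tilde\rho=T(-\omega)\rho\,T(-\omega)^{-1}$. Broadening does not affect this construction, because $\langle[T(\lambda)\rho T(\lambda)^{-1}-\tilde\rho]/(\lambda+\omega)\rangle$ is rational, vanishes at infinity, and has poles only at $\lambda_1$ and $\lambda_1^*$. Direct differentiation gives $\partial_t\ln\psi^\dagger\psi=2b_1\tr\sigma_3\Pi$ and
\begin{equation}\label{tr}
|\tilde E|^2-|E|^2=\partial_t\,(2b_1\tr\sigma_3\Pi).
\end{equation}

On the background, $\rho_0=-ikU_0(-\omega)$ and $V_0=hU_0$. The matrix $U_0$ has eigenvalues $\pm\kappa$ and eigenvectors $e_\pm=(e^{\pm\chi/2},-e^{\mp\chi/2})^T$. The solution $2\psi=e^{X/2}e_+-e^{-X/2}e_-$ has $\psi^\dagger\psi=D$ and yields Eqs.~(\ref{F}) and (\ref{int}). At $\lambda=ia$ one takes instead $\psi=(\frac12+\zeta,\frac12-\zeta)^T$, with $\zeta=a(t+hz)+\zeta^0$, which gives the rational solution. Since $|\Pi_{12}|\le\frac12$, we have $|F|\le a+2b$. Equality requires $\psi_1=\psi_2$, that is, $X\in2\pi i\mathbb Z$.

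For $N$ waves, the product of the factors (\ref{T}) does not depend on their order \cite{ms}. Each factor is invertible at the other eigenvalues. The product is therefore a smooth function of the directions of the $N$ background solutions $\psi_l$, and it is Lipschitz because these directions range over a compact manifold. Its $1/\lambda$ coefficient determines $E$. By Eq.~(\ref{tr}) it also determines $\mathcal N=2\sum_lb_l\tr\sigma_3\Pi_l$, which satisfies $\mathcal N_t=|E|^2-a^2$.

In $J_j$, for $l\ne j$ and large $|z|$, $x_l$ has the sign $s=s_{jl}\sgn z$, and $|x_l|\ge\varepsilon|z|$. Replacing $\psi_l$ by $e_s(\chi_l)$ thus changes $E$ and $\mathcal N$ by $O(e^{-\varepsilon|z|})$. We apply these $N-1$ constant factors first. Substitution in Eq.~(\ref{T}) gives $(\lambda-\lambda_l^*)T=R_lK_l$, with
\begin{gather*}
R_l=\operatorname{diag}(e^{is\beta_l},-e^{-is\beta_l}),\\
K_l=i\left[U_0(\lambda)\cos\beta_l-s(a\sinh\alpha_l+\lambda\sin\beta_l)\right].
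\end{gather*}
The matrix $R_l$ only rotates the phase of the background, and $K_l$ is diagonal in the basis $e_\pm$. The factors therefore act independently. At $\lambda_j$, $K_l$ multiplies the ratio of the coefficients of $e_+$ and $e_-$ by $S_{jl}^{\,s}$, where
\begin{equation}\label{S2}
S_{jl}=\frac{a\sinh\alpha_l+\lambda_j\sin\beta_l-\kappa_j\cos\beta_l}
{a\sinh\alpha_l+\lambda_j\sin\beta_l+\kappa_j\cos\beta_l}.
\end{equation}
This equals $[\sinh\alpha_l-\sinh(\chi_j-i\beta_l)]/[\sinh\alpha_l+\sinh(\chi_j+i\beta_l)]$, which factorizes into Eq.~(\ref{S}). Applying the $j$th factor last gives Eq.~(\ref{asym}). It also gives $\mathcal N=\text{const}+\partial_t\ln D_j+O(e^{-\varepsilon|z|})$. At the two ends of $J_j$, $\partial_t\ln D_j$ is exponentially close to $\pm2\re\kappa_j$, which proves Eq.~(\ref{energy}).

\section{Proof of Result 1}
The solitons of Table~\ref{types} are steady pulses by Appendix A. For the converse we use the stationary Lax equation, in the manner of Novikov \cite{nov}. The main step is to show that the Lax matrix divided by $h-c$ is rational, whatever the line shape.

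\emph{Step 1: factorization.} Put $\lambda_1=\lambda(c)$ and $p(\lambda)=(\lambda-\lambda_1)(\lambda-\lambda_1^*)$. Then $m=\langle k/p(-\omega)\rangle\le1$, with equality if $b_1>0$. We have $c=u_1+\langle k(u_1+\omega)/p(-\omega)\rangle$ and $p(\lambda)=p(-\omega)+(\lambda+\omega)(\lambda-\omega-2u_1)$. These give $h-c=pG$, where
\[
G(\lambda)=\left\langle\frac{k}{p(-\omega)(\lambda+\omega)}\right\rangle+\frac{1-m}{\lambda-u_1}.
\]
This is a special case of the factorization in Ref.~\cite{dlls}. In the upper half-plane $\im G<0$. If $k\le0$ we take instead $p=1$ and $G=h-c$, for which $\im G>0$.

\emph{Step 2: rationality.} For a steady pulse, $W=V-cU$ satisfies $W_\xi=[U,W]$, and so does $L=W/G$. We use three classical facts \cite{duren,cmr}.

(i) The Smirnov class $N^+$ of the upper half-plane is an algebra. It contains the bounded analytic functions and those whose imaginary part has one sign, hence polynomials and Cauchy transforms of finite measures.

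(ii) A function in $N^+$ with bounded boundary values is bounded.

(iii) If finite measures tend to zero in total variation, the boundary values of their Cauchy transforms tend to zero in measure (Kolmogorov's inequality).

By (i), the entries of $L$ lie in $N^+$. The transfer matrix of $\psi_\xi=U\psi$ is entire in $\lambda$ and unitary for real $\lambda$. For almost every real $\lambda$, the norms of the boundary values of $L$ and $L+L^\dagger$ are therefore independent of $\xi$.

The norm of $\rho$ is independent of $\xi$ and bounded, so $\langle\|\rho-\rho_0\|\rangle\to0$ as $\xi\to-\infty$ by dominated convergence. By (iii), $L\to pU_0$ almost everywhere on the real axis along a sequence of $\xi$. Consequently, for every $\xi$, the boundary values of $L$ are anti-Hermitian, with operator norm $p\sqrt{\lambda^2+a^2}$.

By (ii), $L/(\lambda+i)^3$ is bounded. The reflection $L(\lambda^*)^\dagger=-L(\lambda)$ then extends $L$ to an entire function by Morera's theorem, so $L$ is a polynomial. Thus $M=L/p=W/(h-c)$ is rational, and
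\[
M_\xi=[U,M],\qquad \det M=\lambda^2+a^2 .
\]
On the imaginary axis $W=(\lambda-c)U+O(1)$, so $M=U+O(1/\lambda)$ at infinity. Stieltjes inversion of $W=(h-c)M$ gives $\rho=-ikM(-\omega)$.

\emph{Step 3: removal of the poles.} If $M$ has no poles, then $M=U$ and $U_\xi=0$, so the solution is constant. This covers $k\le0$. It also covers real $\lambda_1$, since $M$ is locally bounded on the real axis.

Otherwise $\lambda_1\in\Gamma$, and $M$ has simple poles at $\lambda_1$ and $\lambda_1^*$. The residue at $\lambda_1$ is traceless, and it is singular because $\det M$ is regular. It evolves by conjugation, so its range is spanned by a solution $\psi$ of $\psi_\xi=U(\lambda_1)\psi$. In the orthonormal basis along $(\psi,\psi^\perp)$ only $M_{12}$ has a pole at $\lambda_1$, and regularity of $\det M$ forces $M_{21}(\lambda_1)=0$.

In this basis the matrix (\ref{T}) is $\operatorname{diag}(B,1)$, with $B=(\lambda-\lambda_1)/(\lambda-\lambda_1^*)$. Hence $\tilde M=TMT^{-1}$ is regular at $\lambda_1$, and by symmetry at $\lambda_1^*$. Since $\tilde M=\tilde U+O(1/\lambda)$, we get $\tilde M=\tilde U$ and $\tilde U_\xi=[\tilde U,\tilde M]=0$. So $\tilde E$ is constant, and $\det\tilde M=\lambda^2+a^2$ gives $|\tilde E|=a$.

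Finally, $BT^{-1}$ is the Darboux matrix (\ref{T}) that projects onto $\psi^\perp$. This direction is spanned by $T(\lambda_1)\psi'$, where $\psi'$ is a second solution at $\lambda_1$, and $T(\lambda_1)\psi'$ solves the equation with $\tilde U$. Together with $\rho=-ikM(-\omega)$, this shows that the pulse is a first-order Darboux transform of the plane wave with eigenvalue $\lambda(c)$. For $u_1=0$ and $b_1<a$ such a transform is periodic in $\xi$, and so is not a pulse.

\section{Proof of Result 3}
Parametrize an open arc $\gamma$ of multi-peak solitons by $u$. On $\gamma$, $r(u)$ is analytic and nonzero, and $s_{jl}=\sgn(u_l-u_j)$. By Eq.~(\ref{S}), $S_{jl}$ is $u_l-u_j$ times a nonvanishing analytic function of $(u_j,u_l)$. Hence, modulo $2\pi$, $\Delta_j=\sum_{l\ne j}d(u_j,u_l)$, where
\begin{equation}\label{d}
d(u,u')=\sgn(u'-u)\left[H(u,u')-2r(u)\ln|u'-u|\right]
\end{equation}
and $H$ is real analytic, also on the diagonal. As $u'\to u$ from one side, $d$ is continuous and unbounded. This proves (a).

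\emph{A covering criterion.} For $u<u'$ let $\mathcal D(u,u')=(d(u,u'),d(u',u))$, and put $n=N-1$. Suppose that a homeomorphism $f$ maps a compact set $\mathcal K$ of such pairs onto a closed disk of radius $\varrho$, and that
\begin{equation}\label{cover}
|n\mathcal D-f|\le\varrho-2\pi\quad\text{on }\mathcal K .
\end{equation}
We claim that every vector $(\Delta_1,\dots,\Delta_N)$ is then realized, and infinitely often if $N\ge3$.

Take $(u_n,u_N)=(u,u')\in\mathcal K$ and $u_j=u-e^{-w_j}$ for $j<n$, with $w_1$ large and $w_{j+1}\ge w_j+1$. For $j<l\le n$ we have $-\ln(u_l-u_j)=w_j+O(1)$, and also $r(u_j)=r(u)+O(e^{-w_j})$. Equation (\ref{d}) gives, for $j<n$,
\[
\Delta_j=2r(u)\Big[(n-j)w_j-\sum_{l<j}w_l\Big]+O(1).
\]
Thus $\Delta'=(\Delta_1,\dots,\Delta_{n-1})$ satisfies $|\Delta'-2r(u)Aw|\le C$. Here $A$ is an invertible triangular matrix, and $C$ is independent of $u$, $u'$ and $w$. Next, $d(u_j,u_l)+d(u_l,u_j)\to0$ as $u_j-u_l\to0$. So, uniformly as $w_1\to\infty$,
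\[
\Delta''=\Big(\sum_{j\le n}\Delta_j,\ \Delta_N\Big)=n\mathcal D(u,u')+o(1).
\]

Prescribing all $\Delta_j$ modulo $2\pi$ is equivalent to prescribing $\Delta'=\theta'$ and $\Delta''=\theta''$ modulo $2\pi$. Choose the representative $\theta''$ within $\sqrt2\,\pi$ of the center of the disk. Choose $\theta'$ within $\pi$, in each component, of $Y\sgn(r)A(1,\dots,n-1)^T$, with $Y$ large.

We use $v'=2r(u)Aw$ and $v''=f(u,u')$ as coordinates, with $|v'-\theta'|\le C$ and $v''$ in the disk. There $w_j=jY/(2|r(u)|)+O(1)$, so the estimates above apply for large $Y$. By them and by Eq.~(\ref{cover}), the continuous map
\[
(v',v'')\mapsto(\theta'+v'-\Delta',\ \theta''+v''-\Delta'')
\]
sends this compact convex set into itself. Brouwer's theorem provides a fixed point, at which $\Delta'=\theta'$ and $\Delta''=\theta''$. Letting $Y\to\infty$ gives infinitely many solutions. For $N=2$ the primed variables are absent and the same argument gives one solution.

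\emph{Proof of (b).} Extend $\gamma$ to a maximal arc of multi-peak solitons. At its outer end either $b\to0$ at some $u\ne0$, or $|u|\to\infty$ with $b\le\langle k\rangle^{1/2}$. In both cases $|r|\ge|u|/b\to\infty$. Being analytic and nonconstant, $r$ has $r_u\neq0$ at some point of $\gamma$.

At such a point put $\ell=u'-u$, and use $(u,\ell)$ as coordinates. The gradients of $\mathcal D_1$ and $\mathcal D_1+\mathcal D_2$ are, as $\ell\to0$,
\begin{gather*}
\big(-2r_u\ln\ell+O(1),\ O(1/\ell)\big),\\
\big(O(\ell\ln\ell),\ 2r_u\ln\ell+O(1)\big).
\end{gather*}
The Jacobian is $-4r_u^2\ln^2\ell+O(\ln\ell)$, which is nonzero for small $\ell$. So $\mathcal D$ maps some compact $\mathcal K$ homeomorphically onto a disk, of radius $\varrho_0$ say. Condition (\ref{cover}) holds with $f=n\mathcal D$ as soon as $n\varrho_0\ge2\pi$.

\emph{Proof of (c).} The semicircle $\Gamma$ ends at $-\omega\pm\sqrt k$. Let $\lambda_\circ$ be a nonzero end, and let $\gamma$ be an arc ending there. The corresponding $\chi_\circ$ has $\alpha_\circ>0$ and $|\beta_\circ|=\pi/2$, so $\kappa_\circ$ is imaginary. Near this end $\lambda=\lambda_\circ+ib+O(b^2)$. Therefore $\chi=\chi_\circ+b/\kappa_\circ+O(b^2)$, and $br$ tends to a constant $C_\circ\ne0$.

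Give the two solitons the imaginary parts $\epsilon v_1$ and $\epsilon v_2$, where $v_1,v_2>0$ are ordered so that $u<u'$. By Eq.~(\ref{S}), $S_{12}$ and $S_{21}$ converge locally uniformly as $\epsilon\to0$, to limits of modulus $|v_1-v_2|/(v_1+v_2)$. Up to an additive constant depending on $\epsilon$, it follows that $\mathcal D=2C_\circ\epsilon^{-1}f_0+o(1/\epsilon)$, where
\[
f_0=\Big(\frac1{v_1},-\frac1{v_2}\Big)\ln\frac{v_1+v_2}{|v_1-v_2|}.
\]
The ratio of the components of $f_0$ fixes $v_1/v_2$, and their size then fixes the scale. So $f_0$ is a homeomorphism of the sector of ordered pairs onto an open cone.

Let $\mathcal K$ be the preimage of a closed disk in this cone, and let $f$ be $2nC_\circ\epsilon^{-1}f_0$ plus $n$ times the additive constant. Then $\varrho$ is proportional to $1/\epsilon$, while $|n\mathcal D-f|=o(1/\epsilon)$. Condition (\ref{cover}) therefore holds for each $N\ge2$ and all small $\epsilon$. Letting $\epsilon\to0$ gives infinitely many solutions, also for $N=2$.

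\end{document}
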